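\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\A}{\mathbf A}
\newcommand{\I}{\mathbf I}
\newcommand{\D}{\mathbf D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\Ibdd}{\mathcal I_{\rm bdd}}
\newcommand{\Wloc}{W_{\rm loc}}
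\newcommand{\chg}{\operatorname{ch}_{\rm gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\qbinom}[2]{\genfrac[]{0pt}{}{#1}{#2}}

\begin{document}
\title[Tilting modules for $\fsl_n{[t]}$]{Kazhdan--Lusztig character formulae and a
geometric realization of tilting modules for $\fsl_n[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the indecomposable tilting modules for the current algebra $\fsl_n[t]$,
for every $n$. The module of highest weight $\lambda$ is obtained by Schur--Weyl duality
from the equivariant intersection cohomology of an explicit variety. Its graded character
is given by inverse Kazhdan--Lusztig polynomials of the affine symmetric group on
$k=\lambda(h_\theta)$ letters, and it is free of finite rank over the ring of symmetric
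polynomials in $k$ variables. For $n=2$ we recover the exterior powers found by Bennett
and Chari. We also find exactly the weights of $\fsl_n$ for which their conjectured
description in higher rank is correct, and show that $\fsl_2$ and $\fsl_3$ are the only
simple Lie algebras for which it is correct for all weights.
\end{abstract}
\maketitle

\section{Introduction}

The current algebra $\g[t]=\g\otimes\C[t]$ of a complex simple Lie algebra $\g$ is graded
by the powers of $t$. Its graded representations with finite--dimensional components
behave much like the objects of a highest weight category. The simple objects
$V(\lambda,r)$ are labelled by a dominant integral weight and a grade. The standard
objects are the global Weyl modules $W(\lambda,r)$. Each of these is free over a ring
$\A_\lambda$ of partially symmetric polynomials, and its fibre at the augmentation ideal
is the finite--dimensional local Weyl module. The costandard objects are the duals of the
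local Weyl modules, and the two families satisfy BGG reciprocity \cite{CI}.

A module is tilting if it has both a standard and a costandard filtration. Bennett and
Chari constructed an indecomposable tilting module $T(\lambda,r)$ for each label in
\cite{BC1}, by a method which does not give its character. In \cite{BC2} they proved that
for $\fsl_2$ these modules are the exterior powers of $\C^2\otimes\C[t]$, up to a grade
shift. This led them to propose the following statement for general $\g$:
\begin{itemize}
\item[$({\rm C}_\lambda)$] $T(\lambda,0)$ has a free graded action of $\A_\lambda$,
commuting with $\g[t]$, whose fibre at the augmentation ideal is a dual local Weyl module.
\end{itemize}
The later results in higher rank that we know of bear on the multiples of the first
fundamental weight of $\fsl_n$. Bennett and Jenkins \cite{BJ} computed the characters of
the isotypical components of the tensor powers of $\C^n\otimes\C[t]$. Feigin, Khoroshkin
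and Makedonskyi \cite{FKM} proved a Schur--Weyl duality for current algebras and used it
to filter the exterior powers by global Weyl modules. In a related setting, Fujita
\cite{Fu} proved an existence theorem for tilting modules over affine quasi--hereditary
algebras.

In this paper we treat every dominant weight $\lambda$ of $\fsl_n$. Regard $\lambda$ as a
partition of $d$ with largest part $k$. We introduce a variety $Z_\lambda$ whose points
consist of a nilpotent operator on $\C^d$, a stable complete flag, and a generating
subspace of dimension $k$ satisfying certain rank conditions. We prove that a grade shift
of $T(\lambda,0)$ is the sign component of
\[(\C^n)^{\otimes d}\otimes IH^*_{GL_d}(Z_\lambda).\]
We deduce a character formula in terms of inverse affine Kazhdan--Lusztig polynomials, and
show that $T(\lambda,0)$ is always free over the symmetric polynomials in $k$ variables.
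The statement $({\rm C}_\lambda)$ turns out to hold if and only if
$\lambda(h_2)+\cdots+\lambda(h_{n-2})\le1$. When $\lambda$ is supported on two adjacent
nodes, and so for every weight of $\fsl_3$, we also give an algebraic realization as a
quotient of an exterior power.

Several of our tools are borrowed. The description of standard and costandard modules by
costalks and stalks of the Springer sheaf is Kato's point of view \cite{Ka}, and its link
with Weyl modules is in \cite{FKM}. The passage from an operator with a generating
subspace to a vector bundle on $\mathbb P^1$ comes from control theory \cite{Br,MH}. The
parity argument of Section \ref{global} adapts the perfect stratifications of Atiyah--Bott
and Kirwan \cite{AB,Ki}. The variety $Z_\lambda$ is an analogue of a Richardson variety;
for a relation between Richardson varieties and tilting sheaves on flag varieties, see
\cite{BH}.

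We close with a comment on the other simple Lie algebras. We do not determine their
tilting modules. We do show that for each of them $({\rm C}_\lambda)$ fails at twice a
suitable fundamental weight.

\section{Preliminaries}

\subsection{}\label{notation}
For a graded vector space $N=\bigoplus N[r]$ put $\HH(N)=\sum\dim N[r]u^r$, and let
$\tau_s^*$ be the shift which multiplies $\HH$ by $u^s$. Let $\A_m$ be the ring of
symmetric polynomials in $m$ variables and $\I_m$ its augmentation ideal. The
\emph{fibre} of a graded module over a connected graded algebra is its quotient by the
augmentation ideal.

Except in Proposition \ref{other}, we take $\g=\fsl_n$ with $n\ge2$, and $V=\C^n$. We
write $\alpha_i,h_i,\omega_i$ for the simple roots, simple coroots and fundamental
weights, $P^+$ for the dominant integral weights, $w_0$ for the longest element of the
Weyl group, and $h_\theta=\sum h_i$. Given a partition $\nu$, with transpose $\nu'$, set
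\[m_i(\nu)=\nu_i-\nu_{i+1},\qquad a_\nu=\sum_i\binom{\nu_i}2,\qquad
c_\nu=\sum_{i<j}(j-i-1)\,m_i(\nu)m_j(\nu).\]
If $\nu$ has at most $n$ parts it also denotes the weight $\sum_{i<n}m_i(\nu)\omega_i$,
and we set
\[\A_\nu=\bigotimes_{i<n}\A_{m_i(\nu)},\qquad\text{so that}\qquad
\HH(\A_\nu)=\prod_{i<n}\prod_{j=1}^{m_i(\nu)}\frac1{1-u^j}.\]
On partitions of a fixed size, the dominance order $\le$ agrees with the usual order on
weights.

\subsection{}\label{weyl}
Let $\Ibdd$ be the category of graded $\g[t]$--modules with finite--dimensional
components, grades bounded below and finitely many weights. Morphisms preserve the grade.
The global Weyl module $W(\nu)$ has a generator $w_\nu$ of weight $\nu$ and grade zero,
subject to
\[\mathfrak n^+[t]w_\nu=0,\qquad (x_i^-)^{\nu(h_i)+1}w_\nu=0.\]
It is a right $\A_\nu$--module, on which the $s$--th power sum in the $i$--th set of
variables sends $w_\nu$ to $(h_i\otimes t^s)w_\nu$. This module is free, and its fibre is
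the local Weyl module $\Wloc(\nu)$, of dimension $\prod_i\binom ni^{m_i(\nu)}$; see
\cite{CFK,CL}. Put
\[W(\nu,r)=\tau_r^*W(\nu),\qquad \nabla(\nu)=\Wloc(-w_0\nu)^*,\qquad
\nabla(\nu,r)=\tau_r^*\nabla(\nu).\]
The socle of $\nabla(\nu,r)$ is the simple module $V(\nu,r)$. The graded character
$\chg\nabla(\nu)$ is obtained from $\chg\Wloc(\nu)$ by inverting $u$.

\subsection{}\label{sheaves}
We use equivariant derived categories with complex coefficients \cite{BL}, and write
$H_C=H^*_C({\rm pt})$. Intersection complexes are normalized to be $\C$ in degree zero on
the smooth locus. A cohomology group is \emph{even} if it vanishes in odd degrees, and
then degree $2r$ is given grade $r$. We need three standard facts.
\begin{itemize}
\item[(E1)] Let $C$ be connected and let $\cF\in D^b_C({\rm pt})$ have even cohomology.
Since $H_C$ is even, $\cF$ is a direct sum of even shifts of $\C$. Hence $H^*_C(\cF)$ is
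free over $H_C$ with fibre $H^*(\cF)$, and the natural map
$H^*_C(\cF)\otimes_{H_C}H^*_C(Y,\cF')\to H^*_C(Y,\cF\otimes\cF')$ is an isomorphism for
all $\cF'\in D_C^b(Y)$.
\item[(E2)] Let $Y$ have a finite filtration by closed $C$--stable subsets, with
successive differences $i_s:Y_s\to Y$. If all the groups $H^*_C(Y_s,i_s^!\cF)$ are even,
they are the successive quotients of a filtration of $H^*_C(Y,\cF)$, compatibly with the
action of $\Ext^*_C(\cF,\cF)$. Indeed, the long exact sequences break into short ones.
\item[(E3)] Let $C\times\C^\times$ act linearly on a vector space $Y$, with $\C^\times$
contracting it to the origin. For an equivariant complex $\cF$, restriction is an
isomorphism $H^*_C(Y,\cF)\cong H^*_C(\cF_0)$.
\end{itemize}

\subsection{}\label{springer}
Fix $d\ge1$, and put $E=\C^d$ and $G=GL(E)$. Let $\tN$ be the variety of pairs $(x,F)$,
where $F$ is a complete flag in $E$ and $xF_j\subset F_{j-1}$. The Springer sheaf $\cS$ is
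the direct image of $\C_{\tN}$ on $\gl(E)$. It is a direct sum of shifted intersection
complexes of nilpotent orbit closures, and by \cite{Lu},
\[\Ext^*_G(\cS,\cS)\cong\D:=\C[t_1,\dots,t_d]\rtimes S_d .\]
Here $t_j=c_1(F_j/F_{j-1})$, and $S_d$ acts on $H^*_G(\tN)=\C[t_1,\dots,t_d]$ by permuting
the variables.

For a partition $\nu$ of $d$, let $e_\nu$ be a nilpotent operator with $m_i(\nu)$ Jordan
blocks of size $i$. Let $\cO_\nu$ be its orbit and $\cB_\nu$ its fibre in $\tN$. Then
$\dim\cB_\nu=a_\nu$, and $\cO_\nu$ has codimension $2a_\nu$ in the nilpotent cone. The
centralizer $C_\nu$ of $e_\nu$ is connected, with Levi factor
$G_\nu=\prod_iGL_{m_i(\nu)}$. Put
\[L_\nu=\prod_{i<n}GL_{m_i(\nu)},\qquad C'_\nu=\ker(C_\nu\to L_\nu),\]
and identify $\A_\nu$ with $H_{L_\nu}\subset H_{C_\nu}$.

We use the following results of \cite{DP} and \cite{BG}. The stalk
$H^*(\cS_{e_\nu})=H^*(\cB_\nu)$ is even, and as an $S_d$--module it is induced from the
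trivial module of the Young subgroup $S_{\nu'}$. Its top component, of grade $a_\nu$, is
the irreducible $S_d$--module labelled by $\nu'$, and this component is its socle as a
$\D$--module.

Let $\cS^!_\nu\in D^b_{C_\nu}({\rm pt})$ be the stalk at $e_\nu$ of the $!$--restriction
of $\cS$ to $\cO_\nu$. Verdier duality makes $H^{4a_\nu-j}(\cS^!_\nu)$ dual to
$H^j(\cB_\nu)$, compatibly with a graded anti--automorphism of $\D$. It preserves
$S_d$--multiplicities, because the simple summands of $\cS$ are self--dual up to shift.
In particular $H^*(\cS^!_\nu)$ is generated over $\D$ by its lowest component, which has
grade $a_\nu$.

\subsection{}\label{stalks}
For a $\D$--module $N$, let $\Phi(N)$ be the sign component of $V^{\otimes d}\otimes N$
for the diagonal action of $S_d$. It is a $\gl_n[t]$--module, with $y\otimes t^r$ acting
as $\sum_jy^{(j)}\otimes t_j^r$. In the same way we define a direct summand
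$\cP=\Phi(\cS)$ of $V^{\otimes d}\otimes\cS$. The current algebra acts on it through
$\Ext^*_G(\cP,\cP)$, so every map which is natural in $\cP$ is $\g[t]$--linear. The next
lemma is a form of results in \cite{FKM,Ka}; we prove the version that we need.

\begin{lem}
The complex $\cP$ is supported on $\{x:x^n=0\}$. If $\nu$ has at most $n$ parts, then
\begin{itemize}
\item[(i)] $H^*(\cP_{e_\nu})\cong\nabla(\nu,a_\nu)$;
\item[(ii)] $H^*_{C_\nu}(\cP^!_\nu)\cong W(\nu,a_\nu)\otimes_{\A_\nu}H_{C_\nu}$ as
$(\g[t],H_{C_\nu})$--bimodules.
\end{itemize}
\end{lem}

\begin{proof}
As $\g$--modules, the stalk and the costalk are both $\bigotimes_j\bigwedge^{\nu'_j}V$.
This vanishes if $\nu'_1>n$, which gives the support. Otherwise it has highest weight
$\nu$, with multiplicity one, and has the dimension of $\Wloc(\nu)$.

Let $B=(\End V\otimes\C[t])^{\otimes d}\rtimes S_d\cong\End(V^{\otimes d})\otimes\D$, and
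let $\epsilon\in B$ be the sign idempotent. The symmetric tensors in
$(\End V\otimes\C[t])^{\otimes d}$ are generated by the image of $\gl_n[t]$, so
$U(\gl_n[t])$ maps onto $\epsilon B\epsilon$. A $\gl_n[t]$--submodule $N_1$ of $\Phi(N)$
therefore equals $\epsilon BN_1$, and so has the form $\Phi(N')$ for a $\D$--submodule
$N'$ of $N$. On the stalk and the costalk the centre of $\gl_n[t]$ acts by scalars, since
$H_G^{>0}$ acts by zero. By Section \ref{springer}, the costalk is thus generated over
$\g[t]$ by a copy of $V(\nu)$ in grade $a_\nu$, and the stalk has socle $V(\nu,a_\nu)$.
Hence the costalk and the dual of the stalk are quotients of shifted local Weyl modules.
Comparing dimensions proves (i), and gives $H^*(\cP^!_\nu)\cong\tau^*_{a_\nu}\Wloc(\nu)$.

By (E1), the $\nu$--weight space of $H^*_{C_\nu}(\cP^!_\nu)$ is free of rank one over
$H_{C_\nu}$. To find the action of $h_i\otimes t^s$ on it, restrict to the maximal torus
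which scales the Jordan blocks, and specialize at a generic point $(\xi_1,\xi_2,\dots)$ of
its Lie algebra. Up to a shift, $\cS^!_\nu$ computes the equivariant Borel--Moore homology
of $\cB_\nu$. By localization, its specialization has a basis indexed by the fixed flags.
On this basis $(t_1,\dots,t_d)$ acts through the distinct rearrangements of the sequence
in which $\xi_j$ occurs $\nu'_j$ times. The specialization is therefore induced from a
character of $\C[t_1,\dots,t_d]\rtimes S_{\nu'}$. It contains the trivial $S_d$--module,
so this character is trivial on $S_{\nu'}$. Applying $\Phi$ gives the tensor product of
the evaluation modules $\bigwedge^{\nu'_j}V$ at the points $\xi_j$. Thus $h_i\otimes t^s$
acts on the $\nu$--weight space as $\sum_{j:\nu'_j=i}\xi_j^s$.

We obtain a bimodule map
$W(\nu,a_\nu)\otimes_{\A_\nu}H_{C_\nu}\to H^*_{C_\nu}(\cP^!_\nu)$. It is a map of free
graded $H_{C_\nu}$--modules which is an isomorphism on fibres, and (ii) follows.
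\end{proof}

\subsection{}\label{bundles}
Fix $1\le k\le d$. For $x\in\gl(E)$ and a subspace $U\subset E$, write
\[U^{(j)}=U+xU+\cdots+x^{j-1}U.\]
Let $\X$ be the smooth $G$--variety of pairs $(x,U)$ such that $\dim U=k$ and
$U^{(d)}=E$. The numbers $\kappa_j=\dim U^{(j)}/U^{(j-1)}$ form a partition $\kappa$ of
$d$ with $\kappa_1=k$, the \emph{type} of the pair. Let $\X_\kappa$ be the set of pairs of
type $\kappa$.

By a \emph{pencil} we mean two maps $\alpha,\beta:\C^d\to\C^{d-k}$ all of whose
non--trivial linear combinations are surjective. Let $\fM$ be the stack of pencils modulo
$GL_d\times GL_{d-k}$. We recall its classical description. Taking the kernel of
$\cO(-1)^d\to\cO^{d-k}$ identifies $\fM$ with the stack of vector bundles on $\mathbb P^1$
of rank $k$ and degree $-d$ with no non--zero sections. Its strata $\fM_\kappa$ correspond
to the bundles
\[\cE_\kappa=\bigoplus_i\cO(-i)^{m_i(\kappa)},\qquad \kappa\vdash d,\quad\kappa_1=k.\]
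The automorphism group of $\cE_\kappa$ is connected, and $\fM_\kappa$ has codimension
$\dim\Ext^1(\cE_\kappa,\cE_\kappa)=c_\kappa$. The closure of $\fM_\lambda$ is the union of
the $\fM_\kappa$ with $\kappa\le\lambda$.

A pair $(x,U)\in\X$ gives a pencil $q(x,U)$, with $\alpha:E\to E/U$ the projection and
$\beta=\alpha x$. We have $U^{(1)}=\ker\alpha$ and $U^{(j+1)}=\alpha^{-1}\beta U^{(j)}$,
so the type depends only on the pencil. A Jordan block of size $i$ with a generating line
gives $\cO(-i)$. Hence $q^{-1}(\fM_\kappa)=\X_\kappa$, as in \cite{Br,MH}.

\subsection{}\label{kl}
Let $y_\kappa$ be the shortest element in the $(S_k,S_k)$--double coset of the translation
by $\kappa'$ in the extended affine Weyl group $S_k\ltimes\Z^k$. The inverse
Kazhdan--Lusztig polynomials are determined from the usual ones by
$\sum_y(-1)^{\ell(y)-\ell(w)}Q_{w,y}P_{y,z}=\delta_{w,z}$. For $\kappa\le\lambda$ we
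abbreviate $Q_{\lambda,\kappa}=Q_{y_\lambda,y_\kappa}$.

Let $\cK_\lambda$ be the intersection complex of $\overline{\fM_\lambda}$. Its stalks are
even, and
\begin{equation}\label{ic}
\HH\big(\text{stalk of $\cK_\lambda$ at $\cE_\kappa$}\big)=Q_{\lambda,\kappa}(u).
\end{equation}
This is a restatement of \cite[Theorem 1.1(i)]{KT}, which says that the intersection
complex of the finite--codimensional Schubert variety indexed by $w$ has even stalks, with
Poincar\'e polynomial $Q_{w,y}$ on the cell indexed by $y$. Indeed, the thick affine flag
scheme classifies bundles with determinant $\cO(-d)$, a flag at $0$ and a formal
trivialization at $\infty$. It is pro--smooth over the stack of bundles. The preimage of
$\fM_\kappa$ is the union of the cells in the double coset of $y_\kappa$, and the cell of
$y_\kappa$ is dense in it.

We have $Q_{\lambda,\lambda}=1$. For $\kappa<\lambda$ the polynomial $Q_{\lambda,\kappa}$
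is non--zero, has non--negative coefficients, and satisfies
\begin{equation}\label{degree}
\deg Q_{\lambda,\kappa}<(c_\kappa-c_\lambda)/2.
\end{equation}
By Verdier duality and (E1), the $!$--restriction of $\cK_\lambda$ to $\fM_\kappa$ is a
direct sum of even shifts of the constant sheaf, with graded multiplicity
\begin{equation}\label{costalk}
u^{c_\kappa-c_\lambda}Q_{\lambda,\kappa}(u^{-1}).
\end{equation}

\section{The main results}

\subsection{}\label{tilting}
We follow the definitions of \cite[Section 3.3]{BC2}. A \emph{global Weyl filtration} of
$M\in\Ibdd$ is a finite filtration whose quotients are direct sums, possibly infinite, of
grade shifts of a global Weyl module. A \emph{dual Weyl filtration} is a chain
$M=M^0\supset M^1\supset\cdots$ with zero intersection and with quotients of the form
$\nabla(\kappa,r)$. We write $[M:W(\nu,r)]$ and $[M:\nabla(\kappa,r)]$ for the
multiplicities. A module with both kinds of filtration is \emph{tilting}.

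\begin{thm}[{\cite[Theorem 2.7]{BC1}, in dual form}]
For $\lambda\in P^+$ and $r\in\Z$ there is a unique indecomposable tilting module
$T(\lambda,r)$ whose weights are at most $\lambda$ and whose $\lambda$--weight space
begins in grade $r$ with a component of dimension one. These are all the indecomposable
tilting modules.
\end{thm}

\subsection{}\label{setup}
Since $T(0,r)=V(0,r)$, we fix from now on a non--zero $\lambda\in P^+$. Write it as a
partition with $\lambda_n=0$, and take
\[d=\lambda_1+\cdots+\lambda_{n-1},\qquad k=\lambda_1=\lambda(h_\theta).\]
A dominant weight $\kappa\le\lambda$ comes from a unique partition of $d$ with at most $n$
parts. This partition has $\kappa_1\le k$, and $\kappa(h_\theta)=\kappa_1-\kappa_n$. Hence
\[\Sigma(\lambda):=\{\kappa\in P^+:\kappa\le\lambda,\ \kappa(h_\theta)=k\}
=\{\kappa\vdash d:\kappa\le\lambda,\ \kappa_1=k,\ \kappa_n=0\}.\]
Define
\[Z_\lambda=\big\{(x,F,U)\in\tN\times{\rm Gr}(k,E):\ U^{(n-1)}=E,\ \
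\dim U^{(j)}\le\lambda_1+\cdots+\lambda_j\ \text{ for all }j\big\}.\]
We shall see in Section \ref{transversal} that the Springer action makes
$IH^*_G(Z_\lambda)$ a $\D$--module. Set
\[M(\lambda)=\Phi\big(IH^*_G(Z_\lambda)\big).\]
The Chern classes of $U$ give an action of $\A_k$ on $M(\lambda)$ which commutes with
$\g[t]$.

\subsection{}\label{main}
We can now state our main result.

\begin{thm}
Let $\g=\fsl_n$ and let $\lambda\in P^+$ be non--zero.
\begin{itemize}
\item[(i)] There is an isomorphism $T(\lambda,a_\lambda)\cong M(\lambda)$ in $\Ibdd$.
\item[(ii)] We have
\[\chg T(\lambda,0)=\sum_{\kappa\in\Sigma(\lambda)}
u^{a_\kappa-a_\lambda+c_\kappa-c_\lambda}\,Q_{\lambda,\kappa}(u^{-1})\,
\HH(\A_\kappa)\,\chg\nabla(\kappa),\]
and the coefficients are the graded multiplicities in a dual Weyl filtration.
\item[(iii)] The module $T(\lambda,r)$ is free of finite rank over $\A_k$, and its fibre
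has a finite dual Weyl filtration.
\end{itemize}
\end{thm}

The multiplicities in the global Weyl filtration are given in Proposition \ref{standard}.
If $\lambda=k\omega_1$, then $U=E$ and $Z_\lambda=\tN$, so that
\[M(k\omega_1)=\Phi(\C[t_1,\dots,t_k])={\textstyle\bigwedge^k}(V\otimes\C[t]).\]
For $n=2$, part (i) is therefore the main theorem of \cite{BC2}.

\subsection{}\label{conj}
The theorem decides $({\rm C}_\lambda)$ for every weight of $\fsl_n$.

\begin{cor}
The statement $({\rm C}_\lambda)$ holds if and only if
$\sum_{i=2}^{n-2}\lambda(h_i)\le1$. In particular it holds for all weights of $\fsl_3$,
and fails for the weight $2\omega_2$ of $\fsl_4$.
\end{cor}

\subsection{}\label{exterior}
For a large family of weights the realization can be stated without geometry. Let
$z_1,\dots,z_k$ be the variables of $\A_k$, and put
$R_k=\A_k[t]/\big(\prod_j(t-z_j)\big)$. Then $V\otimes R_k$ is a
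$(\g[t],\A_k)$--bimodule.

\begin{prop}
Suppose that $\lambda$ is supported on one node or on two adjacent nodes. Then
$Q_{\lambda,\kappa}=1$ for all $\kappa\in\Sigma(\lambda)$, and $T(\lambda,a_\lambda)$ is
the quotient of $\bigwedge^d_{\A_k}(V\otimes R_k)$ by the largest $\g[t]$--submodule on
which $h_\theta$ does not have the eigenvalue $k$.
\end{prop}

This quotient was suggested by the generalized coinvariant algebras of \cite{HRS,PR}. The
fibre of the exterior power is used in \cite{CHNT} to realize local Weyl modules.

\subsection{}\label{other}
Our last result concerns an arbitrary simple Lie algebra.

\begin{prop}
Let $\g$ be simple. Then $({\rm C}_\lambda)$ holds for all $\lambda\in P^+$ if and only if
$\g$ is $\fsl_2$ or $\fsl_3$.
\end{prop}

\subsection{}\label{outline}
By Theorem \ref{tilting}, part (i) of Theorem \ref{main} follows from four properties of
$M(\lambda)$:
\begin{enumerate}
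\item it has a dual Weyl filtration;
\item its weights are at most $\lambda$, and
$\HH(M(\lambda)_\lambda)=u^{a_\lambda}\HH(\A_\lambda)$;
\item it has a global Weyl filtration;
\item it is indecomposable.
\end{enumerate}
The two filtrations come from two stratifications, by the type of $(x,U)$ and by the
Jordan type of $x$. Steps 1 and 2 are carried out in Section \ref{dual}, and steps 3 and 4
in Section \ref{global}. The remaining statements are deduced in Sections
\ref{pfconj}--\ref{pfother}.

\section{Transversality and the dual Weyl filtration of $M(\lambda)$}\label{dual}

\subsection{}\label{transversal}
Let $p:\X\to\gl(E)$ be the projection. The two stratifications are transverse in the
following sense.

\begin{lem}
The morphism $(p,q):[\X/G]\to[\gl(E)/G]\times\fM$ is smooth.
\end{lem}

\begin{proof}
Both stacks are smooth, so it suffices to lift first order deformations up to isomorphism.
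Since $\alpha$ is surjective, any deformation of the pencil is isomorphic to one which
moves only $\beta$, and this is obtained by moving $x$. Adding an element of $\Hom(E,U)$
to $x$ does not change the pencil. It remains to check that
\[[\gl(E),x]+\Hom(E,U)=\gl(E).\]
An operator orthogonal to the left hand side for the trace form commutes with $x$ and
kills $U$. It is zero, because $U$ generates $E$.
\end{proof}

Put $\cK=\cK_\lambda$. We keep the names $\cS,\cP,\cK$ for the pull--backs of these
complexes to $\X$ and its subvarieties. Let $\X^\circ\subset\X$ be the open set where
$U^{(n-1)}=E$; it is the union of the $\X_\kappa$ with $\kappa_n=0$. By the lemma,
$\tN\times_{\gl(E)}\X^\circ$ is smooth over $\fM$. The preimage of
$\overline{\fM_\lambda}$ in it is $Z_\lambda$, so $\cK$ pulls back to the intersection
complex of $Z_\lambda$. Proper base change and the projection formula give
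\[IH^*_G(Z_\lambda)=H^*_G(\X^\circ,\cS\otimes\cK),\qquad
M(\lambda)=H^*_G(\X^\circ,\cP\otimes\cK).\]
The first equality defines the action of $\D$.

The complex $\cP\otimes\cK$ is a smooth pull--back of $\cP\boxtimes\cK$, and
$!$--restriction commutes with smooth pull--back and with external products. So if $i$
denotes the inclusion of $\fM_\kappa$ or of its preimage, and $j$ the inclusion of
$\cO_\nu$ or of its preimage, then
\begin{equation}\label{shriek}
i^!(\cP\otimes\cK)\cong\cP\otimes q^*i^!\cK,\qquad
j^!(\cP\otimes\cK)\cong p^*j^!\cP\otimes\cK,
\end{equation}
naturally in $\cP$.

\subsection{}\label{stratum}
Let $\kappa\vdash d$ with $\kappa_1=k$. Let $U_0$ be the span of the generators of the $k$
Jordan blocks of $e=e_\kappa$. Then $(e,U_0)$ has type $\kappa$, and $G_\kappa$ is a Levi
subgroup of $GL(U_0)$. In particular $H_{G_\kappa}$ is free of finite rank over $\A_k$.
Set
\[N_\kappa=H^*_{G_\kappa}(\cP_e).\]
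This is zero if $\kappa$ has more than $n$ parts. Otherwise it is free over $H_{G_\kappa}$
with fibre $\nabla(\kappa,a_\kappa)$, by (E1) and Lemma \ref{stalks}.

\begin{lem}
Restriction to $(e,U_0)$ is an isomorphism $H^*_G(\X_\kappa,\cP)\cong N_\kappa$ of
$(\g[t],\A_k)$--bimodules.
\end{lem}

\begin{proof}
Grade $E$ by placing $e^jU_0$ in degree $j$, and let $\mathfrak p$ be the parabolic
subalgebra of operators of degree at most zero. A point of $\X_\kappa$ determines the flag
$U^{(\bullet)}$ and the surjections $U^{(j)}/U^{(j-1)}\to U^{(j+1)}/U^{(j)}$ induced by
$x$. The group $G$ is transitive on such data. The pairs with the same data as $(e,U_0)$
are the $(x,U_0)$ with $x\in e+\mathfrak p$, and the stabilizer $\Gamma$ of these data has
Levi factor $G_\kappa$. Hence $\X_\kappa=G\times_\Gamma(e+\mathfrak p)$ and
\[H^*_G(\X_\kappa,\cP)=H^*_{G_\kappa}(e+\mathfrak p,\cP).\]
Let $s\in\C^\times$ multiply operators of degree $i$ by $s^{1-i}$. This action is a
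conjugation followed by a dilation, so it preserves nilpotent orbits and $\cP$ is
equivariant for it. It commutes with $G_\kappa$ and contracts $e+\mathfrak p$ to $e$. Now
apply (E3).
\end{proof}

\subsection{}\label{costandard}
We now establish steps 1 and 2.

\begin{prop}
The bimodule $M=M(\lambda)$ has a finite filtration by grade shifts of the $N_\kappa$,
$\kappa\in\Sigma(\lambda)$, with graded multiplicities \eqref{costalk}. It is free of
finite rank over $\A_k$, and its fibre has a finite dual Weyl filtration. Moreover $M$ has
a dual Weyl filtration, in which only weights $\kappa\in\Sigma(\lambda)$ occur, and
\begin{equation}\label{nablamult}
\sum_r[M:\nabla(\kappa,r)]u^r
=u^{a_\kappa+c_\kappa-c_\lambda}Q_{\lambda,\kappa}(u^{-1})\HH(\A_\kappa).
\end{equation}
\end{prop}

\begin{proof}
The strata of $\X^\circ$ in the support of $\cK$ are the $\X_\kappa$ with
$\kappa\in\Sigma(\lambda)$. By \eqref{shriek} and Lemma \ref{stratum}, the group
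$H^*_G(\X_\kappa,i^!(\cP\otimes\cK))$ is a direct sum of shifts of $N_\kappa$ with graded
multiplicity \eqref{costalk}. It is even, so (E2) gives the first assertion.

For these $\kappa$ we have $H_{G_\kappa}=\A_\kappa$. Each $N_\kappa$ is free of finite
rank over $\A_k$. Hence so is $M$, and $M/M\I_k$ is filtered by shifts of the modules
$N_\kappa/N_\kappa\I_k$. A graded composition series of the algebra
$\A_\kappa/\I_k\A_\kappa$ filters $N_\kappa/N_\kappa\I_k$ by shifts of
$\nabla(\kappa,a_\kappa)$, with graded multiplicity $\HH(\A_\kappa)/\HH(\A_k)$.

Finally, choose graded ideals $\A_k=\mathbf J_0\supset\mathbf J_1\supset\cdots$ with
one--dimensional quotients and zero intersection. By freeness, the submodules
$M\mathbf J_s$ have zero intersection and their successive quotients are shifts of
$M/M\I_k$. Refining this chain gives a dual Weyl filtration with multiplicities
\eqref{nablamult}.
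\end{proof}

It follows that $M(\lambda)\in\Ibdd$. Step 2 holds because every
$\kappa\in\Sigma(\lambda)$ is at most $\lambda$ and $Q_{\lambda,\lambda}=1$.

\section{The global Weyl filtration and indecomposability of $M(\lambda)$}\label{global}

\subsection{}\label{parity}
Fix a partition $\nu$ of $d$ with at most $n$ parts. Write $x=e_\nu$, so that $x^n=0$, and
abbreviate $C=C_\nu$, $C'=C'_\nu$, $L=L_\nu$. The fibres of $\X$ and $\X^\circ$ over $x$
are
\[Y=\{U\in{\rm Gr}(k,E):U+xE=E\},\qquad Y^\circ=Y^\circ_\nu=\{U\in Y:U^{(n-1)}=E\}.\]
By Lemma \ref{transversal}, the map $Y\to\fM$ is smooth. The main point of this section is
the following parity statement.

\begin{prop}
The group $H^*_{C'}(Y^\circ,\cK)$ is even. If $\nu\in\Sigma(\lambda)$, its Hilbert series
is $Q_{\lambda,\nu}(u)$.
\end{prop}

We first deduce Theorem \ref{main} from it.

\subsection{}\label{standard}
The next result is step 3.

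\begin{prop}
The module $M(\lambda)$ has a global Weyl filtration. The weights $\nu$ which occur are
partitions of $d$ with at most $n$ parts, and
\[\sum_r[M(\lambda):W(\nu,r)]u^r=u^{a_\nu}\,\HH\big(H^*_{C'_\nu}(Y_\nu^\circ,\cK)\big).\]
For $\nu\in\Sigma(\lambda)$ this equals $u^{a_\nu}Q_{\lambda,\nu}(u)$.
\end{prop}

\begin{proof}
The spectral sequence $H_L\otimes H^*_{C'}(Y^\circ,\cK)\Rightarrow H^*_C(Y^\circ,\cK)$
degenerates by Proposition \ref{parity}. Thus $H^*_C(Y^\circ,\cK)$ is free over
$H_L=\A_\nu$, with fibre $H^*_{C'}(Y^\circ,\cK)$. The part of $\X^\circ$ over $\cO_\nu$ is
$G\times_CY^\circ$. Using \eqref{shriek}, (E1) and Lemma \ref{stalks}(ii), we get
isomorphisms of $\g[t]$--modules
\begin{align*}
H^*_G\big(G\times_CY^\circ,j^!(\cP\otimes\cK)\big)
&\cong H^*_C(\cP^!_\nu)\otimes_{H_C}H^*_C(Y^\circ,\cK)\\
&\cong W(\nu,a_\nu)\otimes_{\A_\nu}H^*_C(Y^\circ,\cK)\\
&\cong W(\nu,a_\nu)\otimes H^*_{C'}(Y^\circ,\cK).
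\end{align*}
This is even, and is a direct sum of grade shifts of $W(\nu)$. The orbits $\cO_\nu$ under
consideration cover the support of $\cP$, so (E2) completes the proof.
\end{proof}

\subsection{}\label{indec}
We now prove step 4.

\begin{lem}
We have $\End_{\Ibdd}M(\lambda)=\C$.
\end{lem}

\begin{proof}
A non--zero map $W(\nu,r)\to\nabla(\kappa,s)$ does not kill the generator, and its image
contains the socle. This forces $(\nu,r)=(\kappa,s)$, and the map is then unique up to a
scalar. The two filtrations of $M=M(\lambda)$ therefore give
\[\dim\End_{\Ibdd}M\le\sum_{\kappa\in\Sigma(\lambda)}\sum_r
[M:W(\kappa,r)]\,[M:\nabla(\kappa,r)].\]
Let $\kappa\ne\lambda$ and put $b=a_\kappa+(c_\kappa-c_\lambda)/2$. By \eqref{degree} and
Proposition \ref{standard}, the first factor vanishes unless $r<b$. By \eqref{degree} and
\eqref{nablamult}, the second vanishes unless $r>b$. So only $\kappa=\lambda$ and
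$r=a_\lambda$ contribute, and that term is $1$.
\end{proof}

This proves Theorem \ref{main}(i), and parts (ii) and (iii) follow from Proposition
\ref{costandard}. It remains to prove Proposition \ref{parity}, which takes the next four
subsections.

\subsection{}\label{resolution}
We first replace $\cK$ by a constant sheaf, using a resolution of a familiar kind (compare
\cite{Re,Li}). Let $\widetilde Y$ be the variety of flags
\[U_1\subset\cdots\subset U_{n-1}=E,\qquad \dim U_j=\lambda_1+\cdots+\lambda_j,\qquad
xU_j\subset U_{j+1},\qquad U_1\in Y.\]
Let $\rho:\widetilde Y\to Y$ send a flag to $U_1$.

\begin{lem}
The variety $\widetilde Y$ is smooth, and $\cK$ is a direct summand of $\rho_*\C$ in
$D^b_C(Y)$.
\end{lem}

\begin{proof}
Consider pencils $(\alpha,\beta)$ together with a flag of the given dimensions such that
$U_1=\ker\alpha$ and $\beta U_j\subset\alpha U_{j+1}$. They form an open subset of a
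vector bundle over the homogeneous variety of pairs $(\alpha,U_\bullet)$. The quotient
stack $\widetilde\fM$ is therefore smooth and irreducible, and it is projective over
$\fM$. By induction $U^{(j)}\subset U_j$. So $\widetilde\fM$ maps into
$\overline{\fM_\lambda}$, and it maps isomorphically over $\fM_\lambda$, where necessarily
$U_j=U^{(j)}$. By the decomposition theorem, $\cK_\lambda$ is a summand of the direct
image of $\C_{\widetilde\fM}$. Since $\widetilde Y=Y\times_\fM\widetilde\fM$ and
$Y\to\fM$ is smooth, both assertions follow by base change.
\end{proof}

\subsection{}\label{paving}
Let $v_1,v_2,\dots$ generate the Jordan blocks of $x$. Define a cocharacter of $G$ by
\[\sigma(s)\,x^jv_i=s^{dj+i}\,x^jv_i.\]
Its weights are distinct and $\sigma(s)x\sigma(s)^{-1}=s^dx$. Hence it acts on $Y$ and
$\widetilde Y$ with finitely many fixed points, and preserves the type of $(x,U)$.

\begin{lem}
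The group $H^*_{C'}(\widetilde Y)$ is even.
\end{lem}

\begin{proof}
If $U\in Y$, then $U$ meets each coset $v_i+xE$. The weight of $v_i$ is smaller than all
the weights on $xE$, so $\lim_{s\to0}\sigma(s)U$ contains every $v_i$ and lies in $Y$. The
conditions $xU_j\subset U_{j+1}$ are closed. Thus every point of $\widetilde Y$ has a
limit in $\widetilde Y$. The attracting sets are the non--empty intersections of
$\widetilde Y$ with Schubert cells. Since $\widetilde Y$ is smooth, they are affine spaces
\cite{BB}. So $\widetilde Y$ has an affine paving, and $H^*(\widetilde Y)$ is even by
Poincar\'e duality. As $C'$ is connected, $H^*_{C'}(\widetilde Y)$ is even too.
\end{proof}

\subsection{}\label{boundary}
We next describe the complement of $Y^\circ$. Regard $E$ as a module over
$R=\C[z]/(z^n)$, with $z$ acting as $x$. For $r\ge1$, let $Y^r$ be the set of $U\in Y$ for
which $U^{(n-1)}$ has codimension $r$. Let $E(U)$ be the largest $R$--submodule contained
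in $U^{(n-1)}$.

\begin{lem}
Suppose that $Y^r\ne\emptyset$. Then the Jordan blocks can be grouped as
$E=E_1\oplus E_2$, with $E_2$ a sum of $r$ blocks of size $n$. Let $J$ be the stabilizer
of $E_1$ in $C'$. The assignment $U\mapsto E(U)$ is an equivariant morphism
$Y^r\to C'/J$. Its fibre over $E_1$ consists of the $U\in{\rm Gr}(k,E)$ such that
\begin{equation}\label{fibre}
\dim\pr_2U=r,\qquad \pr_2U+xE_2=E_2,\qquad (U\cap E_1)^{(n-1)}=E_1.
\end{equation}
\end{lem}

\begin{proof}
For $U\in Y^r$, let $\psi:E\to N=E/U^{(n-1)}$ be the projection, and define
\[\Psi:E\to R\otimes N,\qquad \Psi(v)=\sum_{i=0}^{n-1}z^i\otimes\psi(x^{n-1-i}v).\]
This map is $R$--linear with kernel $E(U)$. Since $E=U^{(n-1)}+x^{n-1}U$, we have
$\Psi(U)=1\otimes N$. Hence $E/E(U)$ is free of rank $r$, and the image of $U$ in it is a
generating subspace of dimension $r$. As $U$ varies, $\Psi$ is a surjection of vector
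bundles on $Y^r$, so $U\mapsto E(U)$ is a morphism.

A submodule with free quotient is a direct summand. By the Krull--Schmidt theorem, the
decomposition $E_1\oplus E_2$ exists, and the submodules with free quotient of rank $r$
form the $C$--orbit of $E_1$. This is also a $C'$--orbit, because $C=C'L$ and $L$
preserves $E_1$.

We have seen that a point of the fibre satisfies the first two conditions in
\eqref{fibre}. Let $U$ be any subspace satisfying them, and write
$U=(U\cap E_1)\oplus U'$. A basis of $U'$ projects to an $R$--basis of $E_2$. So $\pr_2$
is injective on $(U')^{(n-1)}$, and the image has codimension $r$ and meets the socle
$x^{n-1}E_2$ trivially. Therefore
\[U^{(n-1)}=(U\cap E_1)^{(n-1)}\oplus(U')^{(n-1)}\]
has codimension $r$ exactly when the third condition holds. In that case $U$ generates $E$
and $E(U)=E_1$.
\end{proof}

\subsection{}\label{pfparity}
\emph{Proof of Proposition \ref{parity}.}
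We use the lemma of Atiyah and Bott \cite[Section 13]{AB} in the following form. Let a
connected group act on a variety, and suppose that a central one--parameter subgroup acts
trivially. If this subgroup fixes no non--zero vector in an equivariant vector bundle,
then the equivariant Euler class of the bundle is not a zero divisor.

For $r\ge1$ and a sequence of integers $(b_j)$, consider the $C'$--stable set
\[S=\{U_\bullet\in\widetilde Y:\ U_1\in Y^r,\ \ \dim U_j\cap E(U_1)=b_j\ \text{ for all }j\}.\]
These sets partition $\widetilde Y\setminus\rho^{-1}(Y^\circ)$. Remove them one at a time,
in decreasing lexicographic order of $(r,\sum b_j)$. By semicontinuity, each $S$ is closed
in the open set $\Omega$ which is left when its turn comes. We claim that
$H^*_{C'}(\Omega)\to H^*_{C'}(\Omega\setminus S)$ is surjective.

By Lemma \ref{boundary} we have $S=C'\times_JS_1$, where $S_1$ consists of the flags in
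$\widetilde Y$ such that $U_1$ satisfies \eqref{fibre} and $\dim U_j\cap E_1=b_j$. Let
$\gamma(s)\in C'$ act as $1$ on $E_1$ and as $s^{-1}$ on $E_2$. Then
\[\lim_{s\to0}\gamma(s)U_j=(U_j\cap E_1)\oplus\pr_2U_j.\]
The conditions defining $S_1$ depend only on this limit, and they are open conditions on
the fixed locus $\widetilde Y^\gamma$. Thus $S_0=S_1^\gamma$ is open in
$\widetilde Y^\gamma$, and $S_1$ is its attracting set. The limit map $S_1\to S_0$ is a
morphism since the $b_j$ are fixed. By \cite{BB} it is a bundle of affine spaces over each
component of the smooth variety $S_0$. In particular $S$ is smooth.

The centralizer $J_0$ of $\gamma$ in $C'$ is connected, and
$J=J_0\ltimes\Hom_R(E_2,E_1)$. Hence restriction gives
\[H^*_{C'}(S)=H^*_J(S_1)=H^*_{J_0}(S_0).\]
Along $S_0$, the normal bundle of $S$ is a quotient of $T\widetilde Y/TS_0$, on which
$\gamma$ has no zero weight. By the Atiyah--Bott lemma, its Euler class is not a zero
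divisor on any component of $S$. The Gysin map from $H^*_{C'}(S)$ to $H^*_{C'}(\Omega)$,
followed by restriction to $S$, is multiplication by this class. The Gysin map is
therefore injective, and the Gysin sequence proves the claim.

It follows that $H^*_{C'}(\rho^{-1}(Y^\circ))$ is a quotient of $H^*_{C'}(\widetilde Y)$,
and so it is even by Lemma \ref{paving}. By Lemma \ref{resolution} it contains
$H^*_{C'}(Y^\circ,\cK)$ as a summand. This proves the first assertion.

Now let $\nu\in\Sigma(\lambda)$. Then $x$ has exactly $k$ Jordan blocks and $x^{n-1}=0$.
So $C'$ is unipotent, and $Y^\circ=Y$ is the affine space of complements to $xE$. The
cocharacter $\sigma$ contracts $Y$ to the span of the $v_i$, which has type $\nu$. On $Y$
the complex $\cK$ is the intersection complex of a $\sigma$--stable subvariety, so it is
$\sigma$--equivariant. The second assertion now follows from (E3) and \eqref{ic}.\qed

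\subsection{}\label{pfconj}
\emph{Proof of Corollary \ref{conj}.}
Transposition identifies $\Sigma(\lambda)$ with the set of partitions of $d$ which
dominate $\lambda'$ and have exactly $k$ parts, all at most $n-1$. If $\lambda'$ has two
parts $i\le j$ in the interval $[2,n-2]$, replacing them by $i-1$ and $j+1$ gives a second
element of this set. Otherwise $\lambda'=(n-1,\dots,n-1,j,1,\dots,1)$, which dominates
every partition of $d$ into $k$ parts of size at most $n-1$. So the condition in the
corollary says exactly that $\Sigma(\lambda)=\{\lambda\}$.

If this holds, then $M(\lambda)\cong N_\lambda$ by Proposition \ref{costandard}, and
$N_\lambda$ is free over $\A_\lambda$ with fibre $\nabla(\lambda,a_\lambda)$. Conversely,
$({\rm C}_\lambda)$ implies $\chg T(\lambda,0)=\HH(\A_\lambda)\chg\nabla(\lambda)$. Every
term in Theorem \ref{main}(ii) is non--zero with non--negative coefficients, so
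$\Sigma(\lambda)=\{\lambda\}$.\qed

\subsection{}
\emph{Proof of Proposition \ref{exterior}.}
Here $\lambda=(k,\dots,k,b)$ dominates every partition of $d$ with first part $k$. So
$\fM_\lambda$ is dense, $\cK$ is constant, and $Q_{\lambda,\kappa}=1$.

Choose a basis of $U$, and pull the flag $F$ back along the resulting surjection
$\C[z]^k\to E$. This identifies $H^*_G(\X,\cS)$ with the $GL_k$--equivariant cohomology of
the variety of chains of submodules
\[\C[z]^k=\Lambda_d\supset\cdots\supset\Lambda_0,\qquad
z\Lambda_j\subset\Lambda_{j-1},\qquad \dim\Lambda_j/\Lambda_{j-1}=1.\]
This variety is a tower of projective bundles, in which $\Lambda_j/\Lambda_{j-1}$ is the
tautological quotient of $\Lambda_j/z\Lambda_j$ and has first Chern class $t_j$. Since
$z\Lambda_j/z\Lambda_{j-1}\cong\Lambda_j/\Lambda_{j-1}$, all the bundles
$\Lambda_j/z\Lambda_j$ have the same Chern classes as $U$. The projective bundle formula
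gives
\[H^*_G(\X,\cS)=R_k\otimes_{\A_k}\cdots\otimes_{\A_k}R_k\qquad(d\text{ factors}).\]
The group $S_d$ fixes $1$, commutes with $\A_k$ and permutes the $t_j$. Hence
$H^*_G(\X,\cP)=\bigwedge^d_{\A_k}(V\otimes R_k)$.

Now apply (E2) and Lemma \ref{stratum} to all the strata of $\X$. The restriction
$H^*_G(\X,\cP)\to M(\lambda)$ is surjective, and its kernel is filtered by shifts of the
$N_\kappa$ with $\kappa_n>0$. On these the eigenvalues of $h_\theta$ are at most
$\kappa_1-\kappa_n<k$. On the other hand, Proposition \ref{costandard} shows that a
non--zero submodule of $M(\lambda)$ has the socle of some $\nabla(\kappa,r)$ with
$\kappa(h_\theta)=k$ as a subquotient. This identifies the kernel.\qed

\subsection{}\label{pfother}
\emph{Proof of Proposition \ref{other}.}
For $\fsl_2$ and $\fsl_3$ use Corollary \ref{conj}. Any other simple Lie algebra has a
node $i$ with $-\sum_{j\ne i}\alpha_i(h_j)\ge2$. Put $\lambda=2\omega_i$ and
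$\mu=\lambda-\alpha_i$. Then $\mu$ is dominant, and $\A_\mu=\bigotimes_j\A_{\mu(h_j)}$ has
at least two generators.

In all types, the global Weyl module $W(\lambda)$ is free over $\A_\lambda$
\cite{FoL,Na}. The space $\Wloc(\lambda)_\mu$ is spanned by
$(x_i^-\otimes t^r)w_\lambda$ for $r=0,1$, by the case of $\fsl_2$. Both vectors are
non--zero, since $\Wloc(\lambda)$ maps onto the fusion product of two copies of
$V(\omega_i)$. So $\HH(W(\lambda)_\mu)=(1+u)\HH(\A_\lambda)$.

Suppose that $({\rm C}_\lambda)$ holds. Then the weight spaces $\lambda$ and $\mu$ of
$T(\lambda,0)$ have Hilbert series $\HH(\A_\lambda)$ and $(1+u^{-1})\HH(\A_\lambda)$.
Hence $W(\lambda)$ occurs once in a global Weyl filtration, and the graded multiplicity
$g(u)$ of $W(\mu)$ satisfies
\[g(u)\,\HH(\A_\mu)=\frac{u^{-1}-u}{(1-u)(1-u^2)}=\frac{u^{-1}}{1-u}.\]
Thus $g$ is a non--zero Laurent polynomial with $g(1)=0$. This is impossible, since its
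coefficients are non--negative.\qed

\subsection{}
We end with two examples. For $n=2$ and $\nu=(k-s,s)$, the variety $Y^\circ_\nu$ is a
point, the group $C'_\nu$ has Levi factor $GL_s$, and $a_\nu-a_\lambda=s(s-k)$.
Proposition \ref{standard} gives the formula of \cite{BC2},
\[\chg T(k\omega_1,0)=\sum_{s=0}^{\lfloor k/2\rfloor}
u^{s(s-k)}\HH(\A_s)\chg W((k-2s)\omega_1).\]

For $n=4$, let $\lambda=m_1\omega_1+m_2\omega_2+m_3\omega_3$, and let $m$ and $m'$ be the
smaller and the larger of $m_1,m_3$. The set $\Sigma(\lambda)$ consists of the weights
$\kappa=\lambda-s\alpha_2$ with $0\le2s\le m_2$. The transverse slice
$\Ext^1(\cE_\kappa,\cE_\kappa)$ is the space of $(m_1+s)\times(m_3+s)$ matrices, and
$\overline{\fM_\lambda}$ meets it in the matrices of rank at most $s$. This locus has a
small resolution whose fibre over zero is ${\rm Gr}(s,m+s)$. Hence $Q_{\lambda,\kappa}$ is
a Gaussian binomial coefficient, and Theorem \ref{main} reads
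\[\chg T(\lambda,0)=\sum_{s=0}^{\lfloor m_2/2\rfloor}u^{s(2s-m_2+m')}\qbinom{m+s}{s}
\HH(\A_{\lambda-s\alpha_2})\chg\nabla(\lambda-s\alpha_2).\]

\end{document}
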